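\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\sh}{\hat{s}}
\newcommand{\uh}{\hat{u}}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\ksl}{k\hspace{-0.5em}/}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\begin{center}
{\Large\bf Wide-angle pion-$\Delta(1232)$ photoproduction\\[0.3em] from four form factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The handbag amplitudes for $\gamma p\to\pi\Delta$ at large $s$, $-t$ and $-u$ involve sixteen
$p-\Delta$ matrix elements. It is shown that the approximations underlying handbag factorization,
together with rotational invariance, leave only four of them. Two are measured electromagnetic
transition form factors, and the other two are the scalar and pseudoscalar ones. The two pairs do
not interfere in the cross section. This reduction needs neither a model for the generalized parton
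distributions (GPDs) nor the large-$N_C$ limit. It leads to bounds on charge ratios and to relations
among spin observables which contain no unknown form factor. If the large-$N_C$ limit is used for
the second pair, the $\pi\Delta$ cross sections follow from the $\pi N$ ones without any parameter.
\end{abstract}

\section{Introduction}

In wide-angle exclusive scattering the handbag mechanism separates a hard reaction on a single quark
from soft form factors, which are $1/x$-moments of zero-skewness GPDs. It was developed for Compton
scattering \cite{radyushkin,DFJK} and extended to pion photoproduction, first at twist-2 accuracy
\cite{HK} and later at twist-3 accuracy \cite{HJKP,KPK18,KPK21}. Its predictive power depends on how
many form factors have to be supplied.

This problem is severe for $\gamma p\to\pi\Delta$. The only handbag calculation known to me is
Kroll's \cite{kroll}. Of the fourteen GPDs which contribute in the parameterization of \cite{KPK22},
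ten are set to zero there. Three combinations of the other four are related to models of the proton
GPDs at large $N_C$, and a parameter $\varrho$ is fitted to the SLAC data \cite{anderson}. As pointed
out in \cite{kroll}, such a truncation is unlikely to describe spin observables. Other recent work
concerns the definition and multipole structure of the transition GPDs \cite{kim25,kim26}, the
chiral-odd nucleon GPDs at large $N_C$ \cite{kimweiss} and sum rules for the chiral-odd transition
\cite{ozdem}.

Here it will be shown that no truncation is necessary. To the accuracy to which the handbag formula
itself holds, twelve of the sixteen helicity form factors vanish and two more are known from
$ep\to e\Delta$. The remaining two can be eliminated from several observables. They can also be
related to the nucleon at large $N_C$, and then no free parameter is left. Two results of
\cite{kroll} will be corrected along the way: the $\pi^+\Delta^0$ cross section and the strength of
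the vector form factor.

The idea that projections on energetic quarks reduce the number of soft form factors comes from
heavy-to-light decays \cite{charles}. The closest earlier work is that of Kivel and Vanderhaeghen
\cite{KV,kivel}. They found that a single chiral-even form factor controls the soft-spectator part of
wide-angle Compton scattering, and used the universality of such form factors to connect different
nucleon reactions. What is added here is the extension to a spin-3/2 baryon and to the chiral-odd
sector, and the consequences for $\pi\Delta$ production.

The selection rule is derived in Sect.~2 and combined with the subprocess in Sect.~3. The form
factors are determined in Sect.~4. Sect.~5 contains the predictions and the comparison with
\cite{kroll}, and Sect.~6 a summary.

\section{The handbag mechanism and a selection rule}

Consider $\gamma(q,\mu)\,p(p,\nu)\to\pi^-(q')\,\Delta^{++}(p',\nu')$, where $\mu,\nu,\nu'$ are
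helicities. The baryon masses are $m$ and $M$. The $\Delta$ is treated as stable and the pion as
massless. With a hadronic scale $\Lambda$ of the order of the baryon masses, define
\begin{equation}
Q=\sqrt{-t}\,,\qquad Q_\pm^2=(M\pm m)^2+Q^2\,,\qquad \epsilon=\Lambda/Q\,.
\end{equation}
Up to corrections of order $\epsilon$ the handbag amplitudes are \cite{HK,kroll}
\begin{equation}
\cM_{0\nu',\mu\nu}=e_0\sum_{\lambda'\lambda}\cH_{0\lambda',\mu\lambda}
\int\frac{dx}{x}\,A_{\nu'\lambda',\nu\lambda}(x,t)\,.
\label{eq:handbag}
\end{equation}
Here $e_0$ is the positron charge and $\cH$ the on-shell amplitude for $\gamma d\to\pi^-u$ with quark
helicities $\lambda,\lambda'$. The $A$ are the zero-skewness light-cone matrix elements of
\cite{KPK22}, normalized to $\delta(1-x)$ for a free quark. Parity leaves sixteen of them
independent. Their decomposition into GPDs will not be needed.

It is convenient to use the Breit frame in which $p'-p=(0,0,0,-Q)$ and both baryons move along the
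$z$-axis. Both have the energy $E=Q_+Q_-/(2Q)$. The photon and the pion lie in the $x-z$ plane.
The on-shell quark momenta are taken as
\begin{equation}
k=\frac Q2(1,0,0,1)\,,\qquad k'=\frac Q2(1,0,0,-1)\,.
\end{equation}
Then $\sh=(k+q)^2$ and $\uh=(k'-q)^2$ satisfy $\sh+t+\uh=0$ and equal $s$ and $u$ up to mass
corrections.

Equation \eqref{eq:handbag} rests on the hypothesis that parton virtualities and intrinsic transverse
momenta are limited by $\Lambda$ \cite{DFJK,HK}. The active quarks then carry the momenta $k$ and $k'$
up to terms of order $\Lambda$. This has two consequences:
\begin{itemize}
\item[(i)] The integral in \eqref{eq:handbag} is dominated by $x=1-O(\epsilon)$.
\item[(ii)] In the soft matrix element the fields may be replaced by $\Pi\psi_d$ and
$\bar\psi_u\Pi$, where $\Pi=\ksl\,\ksl'/Q^2$. By the Dirac equation, the other components are
suppressed by the ratio of a transverse momentum to $Q$.
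\end{itemize}
Neither is an additional assumption. Property (i) allows $\cH$ to be taken out of the integral, and
(ii) allows the hard kernel to be replaced by on-shell amplitudes. All equations for amplitudes below
hold up to terms of order $\epsilon$ relative to the leading ones.

From $\ksl=\sum_\lambda u(k,\lambda)\bar u(k,\lambda)$ one has
$\Pi\psi_d=\sum_\lambda u(k,\lambda)\,\chi_\lambda$ and
$\bar\psi_u\Pi=\sum_{\lambda'}\eta^\dagger_{\lambda'}\,\bar u(k',\lambda')$ with
\begin{equation}
\chi_\lambda=\frac{\bar u(k,\lambda)\,\ksl'\,\psi_d(0)}{Q^2}\,,\qquad
\eta^\dagger_{\lambda'}=\frac{\bar\psi_u(0)\,\ksl\,u(k',\lambda')}{Q^2}\,.
\end{equation}
By (ii), every local bilinear is therefore given by the same set of numbers,
$F_{\nu'\lambda',\nu\lambda}=\langle\Delta^{++},\nu'|\eta^\dagger_{\lambda'}\chi_\lambda|p,\nu\rangle$:
\begin{equation}
\langle\Delta^{++},\nu'|\bar\psi_u\Gamma\psi_d|p,\nu\rangle
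=\sum_{\lambda'\lambda}\bar u(k',\lambda')\Gamma u(k,\lambda)\,F_{\nu'\lambda',\nu\lambda}\,.
\label{eq:master}
\end{equation}

By (i), the factor $1/x$ in \eqref{eq:handbag} can be dropped, and the $x$-integration then makes the
operator local. Applying \eqref{eq:master} to the Dirac matrices which define $A$ gives
\begin{equation}
\int\frac{dx}{x}\,A_{\nu'\lambda',\nu\lambda}=F_{\nu'\lambda',\nu\lambda}
\label{eq:moment}
\end{equation}
up to phase conventions. In this step it is used that $k^+/p^+=Q/(2E)=1+O(\epsilon^2)$ at zero
skewness, and that light-cone and Breit-frame helicities of the baryons differ by rotations of order
$\epsilon$.

Now rotate about the $z$-axis. The momenta $p,p',k,k'$ are unchanged, and so is the position of the
local operator. The field $\chi_\lambda$ changes $J_z$ by $-\lambda$. Since $k'$ points in the
negative $z$-direction, $\eta^\dagger_{\lambda'}$ changes $J_z$ by $-\lambda'$. The proton has
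$J_z=\nu$ and the $\Delta$ has $J_z=-\nu'$. Hence
\begin{equation}
F_{\nu'\lambda',\nu\lambda}=0\qquad\text{unless}\qquad \nu+\nu'=\lambda+\lambda'\,.
\label{eq:rule}
\end{equation}
Parity reduces the problem to $\nu=1/2$, and each of the four pairs $(\lambda,\lambda')$ then fixes
$\nu'$. Thus \emph{four form factors survive and the other twelve are of order $\epsilon$}.
The chiral-even ones, $\lambda'=\lambda$, change $J_z$ by one unit. The chiral-odd ones,
$\lambda'=-\lambda$, conserve it. The rule does not apply to the GPDs at generic $x$, where the
light-like separation of the fields breaks the rotational symmetry.

Between $\bar u(k')$ and $u(k)$, and in the basis of $J_z$ eigenstates, the matrices
$\gamma^x,\gamma^y,1,\gamma_5$ equal $Q$ times $\sigma^y,\sigma^x,1,\sigma^z$ up to phases. They form
a complete set. The four form factors can therefore be defined through
$V^i=\bar\psi_u\gamma^i\psi_d$, $S=\bar\psi_u\psi_d$ and $P=\bar\psi_u\gamma_5\psi_d$. With the baryon
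states labeled by $J_z$ from now on,
\begin{align}
\langle\tfrac32|V^x|\tfrac12\rangle&=QF_{3/2}\,,&
\langle-\tfrac12|V^x|\tfrac12\rangle&=QF_{1/2}\,,\nonumber\\
\langle\tfrac12|S|\tfrac12\rangle&=QF_S\,,&
\langle\tfrac12|P|\tfrac12\rangle&=QF_P\,.
\label{eq:four}
\end{align}
By \eqref{eq:master}, $F_{1/2}$ and $(F_S+F_P)/2$ belong to an emitted quark of positive helicity,
and $F_{3/2}$ and $(F_S-F_P)/2$ to one of negative helicity. Time reversal, combined with a rotation
by $\pi$ about the $y$-axis, makes the ratios $F_{1/2}/F_{3/2}$ and $F_S/F_P$ real. The common phase
of each pair drops out of all observables considered below, so the four form factors are treated as
real.

The other charge states follow from the Wigner-Eckart theorem for isospin \cite{KPK22,kim25}:
\begin{align}
\langle\Delta^0|\bar\psi_d\Gamma\psi_u|p\rangle
&=\langle\Delta^+|\bar\psi_u\Gamma\psi_u|p\rangle
=-\langle\Delta^+|\bar\psi_d\Gamma\psi_d|p\rangle\nonumber\\
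&=-\frac1{\sqrt3}\,\langle\Delta^{++}|\bar\psi_u\Gamma\psi_d|p\rangle\,.
\label{eq:isospin}
\end{align}
The derivation of \eqref{eq:rule} applies equally to $n\to p$ and $p\to n$. These transitions have
three form factors, $F^N_{1/2}$, $F_S^N$ and $F_P^N$.

\section{The subprocess}

Let the photon be linearly polarized, perpendicular ($\perp$) or parallel ($\parallel$) to the
scattering plane. Under the reflection $y\to-y$ the pion, the perpendicular polarization vector,
$V^y$ and $P$ are odd, while $V^x$ and $S$ are even. The most general subprocess amplitudes are
therefore
\begin{equation}
\cH_\perp=\frac1Q\,\bar u(k')\big[a_\perp\gamma^x+b_\perp\big]u(k)\,,\qquad
\cH_\parallel=\frac1Q\,\bar u(k')\big[a_\parallel\gamma^y+b_\parallel\gamma_5\big]u(k)\,.
\label{eq:general}
\end{equation}
In terms of helicity amplitudes,
\begin{equation}
|a_{\perp,\parallel}|=\frac{|\cH_{0+,++}\pm\cH_{0+,-+}|}{\sqrt2}\,,\qquad
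|b_{\perp,\parallel}|=\frac{|\cH_{0-,++}\pm\cH_{0-,-+}|}{\sqrt2}\,.
\end{equation}

According to \eqref{eq:handbag}, \eqref{eq:master} and \eqref{eq:moment}, the full amplitudes are
obtained by replacing the spinor bilinears in \eqref{eq:general} with the baryon matrix elements.
Since $V^x\pm iV^y$ changes $J_z$ by $\pm1$, one has $\langle V^y\rangle=\mp i\langle V^x\rangle$ for
such a transition. Listing the $\Delta$ states in the order $J_z=3/2,1/2,-1/2,-3/2$, one finds for a
proton with $J_z=1/2$
\begin{align}
\cM_\perp&=e_0\,\big(a_\perp F_{3/2},\ b_\perp F_S,\ a_\perp F_{1/2},\ 0\big)\,,\nonumber\\
\cM_\parallel&=e_0\,\big(-ia_\parallel F_{3/2},\ b_\parallel F_P,\ ia_\parallel F_{1/2},\ 0\big)\,.
\label{eq:amp1}
\end{align}
The reflection acts as $|J,J_z\rangle\to(-1)^{J-J_z}|J,-J_z\rangle$. For $J_z=-1/2$ it gives
\begin{align}
\cM_\perp&=e_0\,\big(0,\ a_\perp F_{1/2},\ -b_\perp F_S,\ a_\perp F_{3/2}\big)\,,\nonumber\\
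\cM_\parallel&=e_0\,\big(0,\ -ia_\parallel F_{1/2},\ b_\parallel F_P,\ ia_\parallel F_{3/2}\big)\,.
\label{eq:amp2}
\end{align}
These are the complete handbag amplitudes, for any subprocess dynamics.

Some of the predictions use the leading-order (LO) amplitudes for $\gamma q_a\to\pi q_b$
\cite{HK,KPK18,KPK21}. For charged pions, in the form quoted in \cite{kroll}, they are
\begin{align}
\cH_{0\lambda,\mu\lambda}&=K_2\,\big[(1+2\lambda\mu)\sh-(1-2\lambda\mu)\uh\big]\,
\frac{e_a\uh+e_b\sh}{\sh\uh}\,,\nonumber\\
\cH_{0-\lambda,\mu\lambda}&=K_3\,(2\lambda-\mu)
\Big[c_1(e_a\uh^2+e_b\sh^2)-\tfrac34c_2\,t\,(e_a\uh+e_b\sh)\Big]\,.
\label{eq:LO}
\end{align}
For the $\pi^0$ there is an extra factor $\pm1/\sqrt2$ for $u$ and $d$ quarks, respectively.
The first line is of twist 2, with
$K_2=\sqrt2\pi\alpha_s(C_F/N_C)f_\pi\langle1/\tau\rangle/Q$, where $\langle1/\tau\rangle$ is the
inverse moment of the pion distribution amplitude. The second is of twist 3, and $K_3$ is independent
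of flavors and helicities. The 3-body distribution amplitude enters through its expansion
coefficients,
\begin{equation}
c_1=1-\tfrac3{16}\omega_{10}+\tfrac6{25}\omega_{20}-\tfrac3{50}\omega_{11}\,,\qquad
c_2=1-\tfrac58\omega_{10}+\tfrac25\omega_{20}+\tfrac1{10}\omega_{11}\,.
\end{equation}
Only $c_1,c_2>0$ will be required. The two distribution amplitudes used in \cite{kroll} give
$(c_1,c_2)=(3.40,5.79)$ and $(1.97,1.84)$ at the scale $2\gev$. From \eqref{eq:LO},
\begin{equation}
|b_\perp|=|b_\parallel|\,,\qquad
\Sigma_2\equiv\frac{|a_\perp|^2-|a_\parallel|^2}{|a_\perp|^2+|a_\parallel|^2}
=\frac{-2\sh\uh}{\sh^2+\uh^2}\,.
\label{eq:sigma2}
\end{equation}

\section{The form factors and the large-$N_C$ limit}

The chiral-even form factors need no model. By \eqref{eq:isospin}, the matrix element of $V^x$ is
$-\sqrt3$ times that of the electromagnetic current for $p\to\Delta^+$. In terms of the Jones-Scadron
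form factors, the two transverse amplitudes of this current are in the ratio
$(G_M^*-3G_E^*):\sqrt3\,(G_M^*+G_E^*)$ \cite{JS,PVY}. Their normalization follows from the magnetic
term, which up to a phase reads \cite{JS,kim25}
\begin{equation}
\langle\Delta^+|J^\mu_{\rm em}|p\rangle=\sqrt{\frac23}\,\frac{3(M+m)}{2mQ_+^2}\,G_M^*\,
\varepsilon^{\alpha\mu\rho\sigma}p_\rho p'_\sigma\,\bar u_\alpha(p')u(p)\,.
\end{equation}
For $\mu=x$ the $\varepsilon$-tensor selects $\alpha=y$ and supplies the factor $EQ=Q_+Q_-/2$.
For $J_z=1/2\to3/2$ one has $|\bar u_y u|=Q_+/\sqrt2$. Therefore, with $c=(M+m)Q_-/(2mQ)$,
\begin{equation}
F_{3/2}=\frac32\,c\,(G_M^*+G_E^*)\,,\qquad F_{1/2}=\frac{\sqrt3}2\,c\,(G_M^*-3G_E^*)\,,
\label{eq:em}
\end{equation}
and
\begin{equation}
W\equiv F_{1/2}^2+F_{3/2}^2=3c^2\,\big(G_M^{*2}+3G_E^{*2}\big)\,.
\end{equation}
For the nucleon the same argument gives $F^N_{1/2}=G_M^p-G_M^n$. Hence the ratio
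\begin{equation}
\cR(t)\equiv\frac{W}{(F^N_{1/2})^2}
=\frac{3(M+m)^2}{4m^2}\,\frac{Q_-^2}{Q^2}\,\frac{G_M^{*2}+3G_E^{*2}}{(G_M^p-G_M^n)^2}
\label{eq:R}
\end{equation}
is a measured quantity. It is evaluated in Tab.~\ref{tab} from the CLAS data \cite{CLAS}.

\begin{table}[t]
\caption{CLAS data \cite{CLAS} (left) and quantities obtained from them by direct substitution
(right). Here $R_{EM}=-G_E^*/G_M^*$ and $G_D=(1+Q^2/0.71\gev^2)^{-2}$. The dipole approximation
$G_M^p-G_M^n=4.706\,G_D$ is used. The errors of $\cR$ reflect only those of $G_M^*$.}
\label{tab}
\begin{center}
\small
\begin{tabular}{|cccc|cccc|}
\hline
$Q^2\,[{\rm GeV}^2]$ & $G_M^*/3G_D$ & $R_{EM}$ & $R_{SM}$ & $\cR$ & $F_{3/2}^2/W$
& $F_{1/2}/F_{3/2}$ & $R_{LT}$\\
\hline
3.5 & 0.614(13) & $-0.011$ & $-0.130$ & 0.63(3) & 0.77 & 0.55 & 0.05\\
4.2 & 0.552(20) & $-0.032$ & $-0.164$ & 0.51(4) & 0.80 & 0.51 & 0.07\\
5.0 & 0.522(30) & $-0.032$ & $-0.248$ & 0.45(5) & 0.80 & 0.51 & 0.15\\
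\hline
\end{tabular}
\end{center}
\end{table}

The same data test the selection rule. The charge density $V^0$ is chiral even and conserves $J_z$,
so it is forbidden by \eqref{eq:rule}. Its strength relative to the allowed amplitudes is the
longitudinal-to-transverse ratio of $\Delta$ excitation,
\begin{equation}
R_{LT}=\frac{|\langle\frac12|V^0|\frac12\rangle|^2}{Q^2W}
=\frac{16M^2Q^2}{Q_+^2Q_-^2}\,\frac{R_{SM}^2}{1+3R_{EM}^2}\,,
\end{equation}
where $R_{SM}$ is the usual multipole ratio $S_{1+}/M_{1+}$. It amounts to $5-15\%$. The forbidden
strength is thus small, but it does not yet show the decrease with $Q^2$ expected at leading power.

Only for $F_S$ and $F_P$ is the large-$N_C$ limit invoked. The following results of the $1/N_C$
expansion are used \cite{DJM}. Among the spin-flavor generators, $G^{ia}$ has matrix elements of
order $N_C$ between nucleon and $\Delta$ states, while spin $J^i$ and isospin $I^a$ are of order one.
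An isovector quark bilinear of spin 1, with the time-reversal behavior of the axial current, equals a
multiple of $G^{ia}$ up to relative corrections of order $1/N_C^2$. Isovector bilinears of spin 0 or
2 are at most of order $N_C^0$.

At fixed $t$ and large $N_C$ the baryons are static, and the densities can be expanded in multipoles
of the momentum transfer. Only spins up to 2 connect a nucleon with a nucleon or a $\Delta$.
Parity allows spin 1 for $P$, spins 0 and 2 for $S$, and a magnetic dipole and a spin-2 part for
$V^x$. Thus
\begin{equation}
P\simeq g_P(t)\,G^{z+}\,,\qquad V^x\simeq g_V(t)\,G^{y+}+(\text{spin 2})\,,\qquad S=O(N_C^0)\,,
\end{equation}
where $+$ denotes the isospin-raising component and $g_P,g_V$ are of order one. The spin-2 part does
not interfere with the spin-1 part in the spin sum $W$, so it enters at relative order $1/N_C^2$.
For an initial spin of $1/2$, the sum of $|\langle B'|G^{i+}|B\rangle|^2$ over final spin states is
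the same for $i=y$ and $i=z$. The functions $g_P$ and $g_V$ cancel in the ratios of $\Delta$ to
nucleon, and one obtains
\begin{equation}
\frac{F_P^2}{(F_P^N)^2}=\cR(t)\,\big[1+O(1/N_C^2)\big]\,,\qquad
\frac{F_S}{F_P}\,,\ \frac{F_S^N}{F_P^N}=O(1/N_C)\,.
\label{eq:NC}
\end{equation}

As in \cite{kroll}, using a large-$N_C$ relation at $N_C=3$ and $-t>m^2$ is an extrapolation. The
limit of $\cR$ is $3/2$, well above the values in Tab.~\ref{tab}, so the corrections are not small.
Inserting the measured $\cR$ in \eqref{eq:NC} accounts for those corrections which are common to the
two densities. The remainder is not controlled numerically.

\section{Observables, predictions and comparison with earlier work}

In \eqref{eq:amp1} and \eqref{eq:amp2} the chiral-even and chiral-odd terms populate different
$\Delta$ states. They therefore add incoherently:
\begin{equation}
\frac{d\sigma}{dt}=\frac{\alpha_{\rm em}}{8(s-m^2)^2}
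\Big[\big(|a_\perp|^2+|a_\parallel|^2\big)W+|b_\perp|^2F_S^2+|b_\parallel|^2F_P^2\Big]\,.
\label{eq:cross}
\end{equation}
At LO the only unknown baryonic quantity in this formula is the function $F_S^2+F_P^2$.
The fraction of \eqref{eq:cross} due to the first term, which is the twist-2 fraction, will be
denoted by $w$.

\paragraph{Charge ratios.}
Let $\sigma_-,\sigma_+,\sigma_0$ be the differential cross sections for $\pi^-\Delta^{++}$,
$\pi^+\Delta^0$ and $\pi^0\Delta^+$. By \eqref{eq:LO}, the ratios of the $\pi^+$ to the $\pi^-$
subprocess amplitudes do not depend on helicities. For twist 2 and twist 3 they are
\begin{equation}
r_2=\frac{2\uh-\sh}{2\sh-\uh}\,,\qquad
r_3=\frac{c_1(2\uh^2-\sh^2)+\frac34c_2Q^2(2\uh-\sh)}{c_1(2\sh^2-\uh^2)+\frac34c_2Q^2(2\sh-\uh)}\,.
\end{equation}
The first is familiar from $\pi N$ production \cite{HK,HJKP}. The amplitudes are linear in the quark
charges. With \eqref{eq:isospin}, the $\pi^+\Delta^0$ and $\pi^0\Delta^+$ amplitudes are therefore
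obtained from the $\pi^-\Delta^{++}$ ones by replacing $\cH^{\pi^-}$ with $-\cH^{\pi^+}/\sqrt3$ and
$-(\cH^{\pi^-}+\cH^{\pi^+})/\sqrt6$, respectively. Because there is no interference term,
\begin{equation}
\frac{\sigma_+}{\sigma_-}=\frac{w\,r_2^2+(1-w)\,r_3^2}{3}\,,\qquad
\frac{\sigma_0}{\sigma_-}=\frac{w\,(1+r_2)^2+(1-w)(1+r_3)^2}{6}\,,
\label{eq:ratios}
\end{equation}
where $w$ refers to $\pi^-\Delta^{++}$.

For $c_1,c_2>0$, the ratio $r_3$ is a mean with positive weights of $r_2$ and
$r'=(2\uh^2-\sh^2)/(2\sh^2-\uh^2)$. Both have modulus below one for $-\sh<\uh<0$. Hence
\begin{equation}
\sigma_+/\sigma_-\le 1/3
\label{eq:third}
\end{equation}
throughout the wide-angle region. At $90^\circ$, where $\uh=-\sh/2$, one has $r_2=-4/5$ and
$r'=-2/7$. Since $0\le w\le1$,
\begin{equation}
\frac4{147}\le\frac{\sigma_+}{\sigma_-}\le\frac{16}{75}\,,\qquad
\frac1{150}\le\frac{\sigma_0}{\sigma_-}\le\frac{25}{294}\,.
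\label{eq:bounds}
\end{equation}
These bounds hold for any values of the four form factors.

\paragraph{Spin observables.}
A boost along $z$ takes the Breit frame into the Gottfried-Jackson frame of the $\Delta$ \cite{GJ}
and leaves $J_z$ unchanged. Summing $\cM\cM^\dagger$ over the four initial states in \eqref{eq:amp1}
and \eqref{eq:amp2}, and normalizing the trace to one, gives the spin density matrix in that frame.
With indices $2J_z$,
\begin{equation}
\rho_{33}=\frac w2\,\frac{F_{3/2}^2}{W}\,,\qquad
\rho_{3-1}=\Sigma_2\,\frac{F_{1/2}}{F_{3/2}}\,\rho_{33}\,.
\label{eq:rho}
\end{equation}
According to Tab.~\ref{tab}, $\rho_{33}\simeq0.4\,w$. Thus the polar distribution of the decay
$\Delta\to\pi N$ measures the chiral-even fraction of the cross section, with unpolarized beam and
target and for any subprocess amplitudes. For $w=0$ the distribution is $1+3\cos^2\vartheta$. For
$w=1$ and $G_E^*=0$ it is the magnetic-dipole distribution $5-3\cos^2\vartheta$ \cite{SS}. At LO,
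$90^\circ$ and $-t=4.2\gev^2$, the second relation gives $\rho_{3-1}\simeq0.41\,\rho_{33}$.

The beam asymmetry $\Sigma=(d\sigma_\perp-d\sigma_\parallel)/(d\sigma_\perp+d\sigma_\parallel)$ can be
read off from \eqref{eq:cross}. For the photon-proton helicity correlation $A_{LL}$, take a proton of
positive helicity and use the quark helicities stated after \eqref{eq:four}. By \eqref{eq:LO}, the
twist-2 rate is proportional to $\sh^2F_{1/2}^2+\uh^2F_{3/2}^2$ for $\mu=+1$, and $\sh$ and $\uh$ are
interchanged for $\mu=-1$. The twist-3 rate is proportional to $(F_S\mp F_P)^2$ for $\mu=\pm1$.
At LO, therefore,
\begin{equation}
\Sigma=w\Sigma_2+(1-w)\frac{F_S^2-F_P^2}{F_S^2+F_P^2}\,,\qquad
A_{LL}=wA_2-(1-w)\frac{2F_SF_P}{F_S^2+F_P^2}\,,
\label{eq:asym}
\end{equation}
where
\begin{equation}
A_2=\frac{\sh^2-\uh^2}{\sh^2+\uh^2}\,\frac{F_{1/2}^2-F_{3/2}^2}{W}\,.
\end{equation}
Eliminating $F_S/F_P$ and using \eqref{eq:rho} yields
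\begin{equation}
(\Sigma-w\Sigma_2)^2+(A_{LL}-wA_2)^2=(1-w)^2\,,\qquad w=2\rho_{33}\,\frac{W}{F_{3/2}^2}\,.
\label{eq:circle}
\end{equation}
This relation among three observables holds in each charge channel. Its only soft input is the
measured ratio $R_{EM}$.

\paragraph{Cross sections.}
The large-$N_C$ limit has not been used in this section so far. Formula \eqref{eq:cross} also holds
for $\gamma n\to\pi^-p$, with the same subprocess and with the nucleon form factors. The chiral-even
parts of the two cross sections are in the ratio $\cR$ for any $N_C$. By \eqref{eq:NC} the
pseudoscalar parts are in the same ratio, and the scalar parts are of relative order $1/N_C^2$ as long
as $|b_\perp|$ is comparable to $|b_\parallel|$. At equal $s$ and $t$ it follows that
\begin{align}
\frac{d\sigma}{dt}(\gamma p\to\pi^-\Delta^{++})&=\cR(t)\,\frac{d\sigma}{dt}(\gamma n\to\pi^-p)\,,
\nonumber\\
\frac{d\sigma}{dt}(\gamma p\to\pi^+\Delta^0)&=\frac{\cR(t)}3\,\frac{d\sigma}{dt}(\gamma p\to\pi^+n)\,,
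\label{eq:main}
\end{align}
up to relative corrections of order $\epsilon$ and $(1-w)/N_C^2$. These relations contain no GPD, no
distribution amplitude, no value of $\alpha_s$ and no fitted parameter. They also hold for
$d\sigma_\parallel$ alone, to which the scalar form factors do not contribute. In the same
approximation \eqref{eq:asym} becomes $\Sigma=w\Sigma_2-(1-w)$.

As an example take $s=10.26\gev^2$ and $-t\simeq4.2\gev^2$, which is close to $90^\circ$. The
$\pi^-\Delta^{++}$ cross section is predicted to be about half the $\pi^-p$ one. The fit to the SLAC
$\pi^+n$ data quoted in \cite{zhu} gives $0.69\,{\rm nb/GeV}^2$ at $90^\circ$. Then \eqref{eq:main}
gives $\sigma_+\simeq0.12\,{\rm nb/GeV}^2$, and \eqref{eq:bounds} requires $\sigma_-$ to be at least
about $0.5\,{\rm nb/GeV}^2$.

The LO twist-2 part of $\sigma_-$ can be evaluated absolutely. With $\sh=-2t$, $\alpha_s=0.40$,
$f_\pi=0.132\gev$ and $\langle1/\tau\rangle=3.45$ one has $|a_\perp|^2+|a_\parallel|^2=0.43$ and
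$W=4.9\times10^{-3}$. The result is only about $0.009\,{\rm nb/GeV}^2$. Within the handbag mechanism,
either the chiral-odd term dominates, as found for $\pi^0p$ in \cite{KPK18}, or the chiral-even term
receives very large corrections. A measurement of $\rho_{33}$ would distinguish these cases.

\paragraph{Comparison with the truncated amplitudes.}
There are three differences from \cite{kroll}.

First, $\sigma_+/\sigma_-$ is found there to be about 1.7 and 0.95 at $\cos\theta=0.4$ and $-0.4$,
and the enhancement is attributed to the isospin factor $\sqrt3$. This violates \eqref{eq:third}.
Equation \eqref{eq:isospin}, which agrees with the isospin relation stated in \cite{kroll}, makes the
$p-\Delta^0$ matrix element \emph{smaller} by $\sqrt3$. The factor appears to have been inverted.
Dividing by nine gives 0.19 and 0.11, which respect the bound.

Second, the only vector GPD retained in \cite{kroll} is $G_1=\frac32(E^u-E^d)$. Its lowest moment is
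$g_1=\frac32(F_2^u-F_2^d)$, with the flavor Pauli form factors $F_2^a$. The matrix elements
$v_{\nu'}=\int dx\sum_\lambda A_{\nu'\lambda,+\lambda}$ used there are $g_1Q/(\sqrt2m)$,
$-g_1Q^2/(\sqrt6mM)$, $g_1Q/(\sqrt6M)$ and $0$ for $\nu'=3/2,\dots,-3/2$. Hence
\begin{equation}
\sum_{\nu'}v_{\nu'}^2=g_1^2\,\frac{Q^2}{2m^2}\Big[1+\frac{Q^2+m^2}{3M^2}\Big]\,.
\label{eq:v1}
\end{equation}
On the other hand, $v_{\nu'}$ is the matrix element of $V^+/(2p^+)$. At zero skewness the light-cone
direction is transverse in the Breit frame, so this operator may be taken as $(V^0-V^x)/(2E)$. Without
any expansion in $\epsilon$,
\begin{equation}
\sum_{\nu'}v_{\nu'}^2=\frac{Q^4}{Q_+^2Q_-^2}\,W\,(1+R_{LT})\,.
\label{eq:v2}
\end{equation}
It is shown in \cite{kroll} that $F_2^u-F_2^d\simeq(3.70/3.02)\,G_M^*$ for $-t>2\gev^2$. At
$-t=4.2\gev^2$, Eq.~\eqref{eq:v1} then gives $17\,G_M^{*2}$, whereas the measured value
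\eqref{eq:v2} is $2.0\,G_M^{*2}$. The vector strength in \cite{kroll} thus exceeds the measured one
by a factor of about eight. The agreement with the SLAC data obtained there should not be regarded
as a confirmation of this form factor.

Third, the chiral-odd form factors $S_{T5}$ and $S_{T7}$ of \cite{kroll} generate matrix elements
with $\nu=\nu'=1/2$ which are proportional to $(Q/M)S_{T5}$ and $(Q/M)(S_{T5}+2S_{T7})$. These are
forbidden by \eqref{eq:rule}, yet they grow relative to the allowed one. No value of $\varrho$ removes
both. At large $-t$ they have to be cancelled by GPDs which the truncation omits.

\section{Summary}

In the handbag mechanism the active quark carries almost all of its parent's momentum. The soft matrix
elements are then local and obey the selection rule \eqref{eq:rule}. Wide-angle $\pi\Delta$
photoproduction is consequently described by four form factors, two of which are given by
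electroproduction data through \eqref{eq:em}. The bounds \eqref{eq:third} and \eqref{eq:bounds} and
the spin relations \eqref{eq:rho} and \eqref{eq:circle} follow without a GPD model and without the
large-$N_C$ limit. Using that limit for the two chiral-odd form factors gives the parameter-free
cross sections \eqref{eq:main}.

These results are consequences of handbag factorization, which is itself a hypothesis rather than a
theorem of QCD. They have its formal accuracy, and $\epsilon$ is still about $1/2$ at
$-t=4\gev^2$. Equation \eqref{eq:main} relies in addition on the extrapolation to $N_C=3$. A
point-by-point comparison with the $\pi^-\Delta^{++}$ data \cite{anderson} has not been made here.
The most direct tests would be measurements of the $\pi^+\Delta^0$ cross section and of the
$\Delta^{++}$ decay distribution, neither of which requires polarization.

\end{document}
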